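\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Ro}{\mathbb R^8}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the Osserman Conjecture in dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
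A Riemannian manifold is \emph{pointwise Osserman} when any two unit vectors
tangent at the same point have isospectral Jacobi operators. Nikolayevsky
proved that in dimension eight such a manifold is flat or locally rank-one
symmetric. We give a short, self-contained proof. By triality, the curvature
operator has an eigenbasis consisting of complex structures. In this basis the
second Bianchi identity makes the components of $\n R$ skew-symmetric in three
indices, and that forces them to vanish.
\end{abstract}

\section{Introduction}

Let $R$ be an \emph{algebraic curvature tensor} on the Euclidean space $\Rn$,
that is, a tensor obeying the algebraic identities of a Riemann tensor. Each
vector $X$ determines a symmetric operator $R_X: Y \mapsto R(X,Y)X$, the
\emph{Jacobi operator}, which annihilates $X$. These operators determine $R$,
and they satisfy $\ip{R_XY}{Y} = \ip{R_YX}{X}$.

\begin{definition}
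The tensor $R$ is \emph{Osserman} if the restrictions $R_X|_{X^\perp}$, with
$\|X\| = 1$, all have the same spectrum. We call its elements the \emph{Jacobi
eigenvalues}. A Riemannian manifold is \emph{pointwise Osserman} if its
curvature tensor has this property at each point.
\end{definition}

Osserman \cite{O} conjectured that such a manifold must be flat or locally
rank-one symmetric when its Jacobi eigenvalues are constant. Chi \cite{Chi}
proved this in dimension four and in all dimensions not divisible by four.
Nikolayevsky \cite{Nhjm,Ndga,N8,Nma} settled all the remaining dimensions other
than $16$. Dimension eight needed a separate treatment, because the
parallelizability of $S^7$ leaves the multiplicities unrestricted. The result
there does not assume that the eigenvalues are constant.

\begin{theorem*}[Nikolayevsky \cite{N8}]
Let $M^8$ be a connected pointwise Osserman manifold. Then $M^8$ is either flat
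or locally isometric to a symmetric space of rank one.
\end{theorem*}

Our aim is a simpler proof of this Theorem. We keep the plan of Gilkey, Swann
and Vanhecke \cite{GSV}, also followed in \cite{N8}: first determine the
curvature tensor at a point, then differentiate. No earlier result on Osserman
tensors or manifolds is assumed.

The main change is in the second step. In \cite{N8} it requires a long
computation with octonions and their complexification, together with theorems
from \cite{GSV,Nhjm,Ndga} for the cases that the computation leaves out. The
conformal generalization \cite{Nconf} also relies on octonion arithmetic. Here
all cases follow from one contraction of the Bianchi identity, formula
\eqref{eq:key}. It is an analogue of the eigenframe equations for the self-dual
Weyl tensor used by Derdzi\'nski \cite{D} in dimension four.

In the first step we retain Nikolayevsky's idea of reducing polynomial
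eigenvectors modulo $\|X\|^2$, and Cases A and B of Section~\ref{s:p1} are a
condensed form of his argument. What changes is its input. The splitting
theorem for plane bundles over $\mathbb RP^7$, polynomial approximation,
Pfister's theorem on levels of fields, and the classification of tensors with
two Jacobi eigenvalues are replaced by direct proofs of three short Lemmas.

Section~\ref{s:thm} reduces the Theorem to two Propositions. The algebraic one
is derived in Section~\ref{s:p1} from the three Lemmas, which we prove in
Section~\ref{s:lemmas}. The differential one occupies Section~\ref{s:p2}.

\section{Clifford structures. Proof of the Theorem}\label{s:thm}

Put $(X \wedge Y)Z = \ip{X}{Z}Y - \ip{Y}{Z}X$. For an orthogonal complex
structure $J$, consider the algebraic curvature tensors
\[
R^1(X,Y) = X \wedge Y, \qquad
R^J(X,Y) = \tfrac13 \bigl(2\ip{JX}{Y}J + JX \wedge JY\bigr).
\]
At a unit vector $X$, their Jacobi operators are the orthogonal projections
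onto $X^\perp$ and onto $\mathbb R JX$.

\begin{definition}[\cite{G,GSV}]
A \emph{Clifford structure} for $R$ is a decomposition
\begin{equation}\label{eq:cliff}
R = \la_0 R^1 + \sum\nolimits_{i=1}^{\nu} \mu_i R^{J_i}, \qquad \nu \ge 0,
\end{equation}
with real coefficients and pairwise anticommuting orthogonal complex structures
$J_i$.
\end{definition}

The condition on the linear operators $J_i$ says precisely that
$X, J_1X, \dots, J_\nu X$ are orthonormal for each unit vector $X$. So an
Osserman tensor has a Clifford structure as soon as, for every Jacobi
eigenvalue but one, the eigenspace has an orthonormal basis depending
\emph{linearly} on the unit vector $X$.

\begin{proposition}\label{p1}
Every Osserman tensor on $\Ro$ can be written in the form \eqref{eq:cliff}. On
a pointwise Osserman manifold $M^8$, one can choose $\la_0, \mu_i, J_i$
smoothly near each point of an open dense set.
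\end{proposition}

\begin{proposition}\label{p2}
If the curvature tensor of an eight-dimensional Riemannian manifold has the
form \eqref{eq:cliff} with smooth $\la_0, \mu_i, J_i$, then $\n R = 0$.
\end{proposition}

\begin{proof}[Proof of the Theorem]
The Propositions give $\n R = 0$ on a dense set, hence everywhere. Thus $M^8$
is locally symmetric, and the rest is standard (cf.\ \cite[Lemma 2.3]{GSV}). If
the rank is at least two, let $\mathfrak a$ be a $2$-plane tangent to a flat.
By the restricted root decomposition \cite{H}, the operators $R_X$,
$X \in \mathfrak a$, are simultaneously diagonalizable, with eigenvalues
$\pm\alpha(X)^2$ for certain linear forms $\alpha$. On the unit circle of
$\mathfrak a$, each $\alpha^2$ takes finitely many values and has a zero, so it
vanishes. Hence all the Jacobi eigenvalues are zero and $R = 0$.
\end{proof}

\section{Proof of Proposition~\ref{p1}}\label{s:p1}

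Let $R$ be an Osserman tensor on $\Ro$. Let $m_0$ be the largest multiplicity
of a Jacobi eigenvalue, and let $\la_0$ be the least eigenvalue of that
multiplicity. Subtracting $\la_0R^1$, we assume $\la_0 = 0$. We need linear
orthonormal bases for the eigenspaces of the nonzero eigenvalues. Their
multiplicities are at most $3$.

Write $X = (x_1, \dots, x_8)$ and $q = x_1^2 + \dots + x_8^2$, and set
\[
\bS = \mathbb C[X]/(q-1), \qquad \bQ = \mathbb C[X]/(q).
\]
Thus $\bS$ is the ring of complex polynomial functions on $S^7$, and $\bQ$ is a
graded ring. Conjugation of coefficients acts on both, and the elements it
fixes are called real. The following Lemmas are proved in
Section~\ref{s:lemmas}.

\begin{lemma}\label{l:rings}
\emph{(i)} Both $\bS$ and $\bQ$ are unique factorization domains, and their
units are the nonzero constants.

\emph{(ii)} If $f_1, \dots, f_4 \in \bQ$ are real and
$f_1^2 + \dots + f_4^2 = 0$, then all the $f_j$ are zero.
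\end{lemma}

By (i), a nonzero vector $y$ over either ring is a multiple of a
\emph{primitive} vector $w$, meaning one whose entries have no common factor.
This $w$ is unique up to a constant, so it can be taken real if $y$ is real.
Every vector proportional to $y$ over the field of fractions is a multiple of
$w$.

\begin{lemma}\label{l:frames}
For a nonzero Jacobi eigenvalue of multiplicity $1$ or $2$, the eigenspace of
$R_X$ has an orthonormal basis given by odd polynomial functions of
$X \in S^7$.
\end{lemma}

\begin{lemma}\label{l:three}
Suppose that the Jacobi operator of an algebraic curvature tensor on $\Ro$ is
an orthogonal projection of rank $3$ for all $X \in S^7$. Then its image has an
orthonormal basis depending linearly on $X$.
\end{lemma}

Multiplying homogeneous components by powers of $q$, we can represent an odd
polynomial function on $S^7$ by a homogeneous polynomial of any sufficiently
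large odd degree.

\medskip
\emph{Case A: some nonzero eigenvalue $\mu'$ has multiplicity $3$.} If
$m_0 = 4$, apply Lemma~\ref{l:three} to $R/\mu'$. Otherwise $m_0 = 3$, and
there is one more eigenvalue $\mu$, which is simple. Represent its unit
eigenvector from Lemma~\ref{l:frames} by a homogeneous polynomial vector $Y$ of
the least possible odd degree $d$. Then
\[
\mu(\mu - \mu')\,YY^T = q^{d-2}\,(R_X^2 - \mu' q R_X).
\]
If $d \ge 3$, the prime $q$ divides $Y$, against the choice of $d$. So $Y = JX$
for an orthogonal complex structure $J$, and Lemma~\ref{l:three} applied to
$(R - \mu R^J)/\mu'$ supplies the other three vectors.

\medskip
\emph{Case B: all nonzero eigenvalues have multiplicity at most $2$.} List them
with repetitions as $\mu_1, \dots, \mu_\nu$, where $\nu = 7 - m_0$. Represent
the orthonormal eigenvectors from Lemma~\ref{l:frames} by homogeneous
polynomial vectors $Y_1, \dots, Y_\nu$ of a common odd degree $d$, as small as
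possible. We must show that $d = 1$.

Suppose $d \ge 3$. By minimality, the classes $y_i \in \bQ^8$ of the $Y_i$ are
not all zero. Since $\sum_i \mu_i^k\, Y_iY_i^T = q^{d-k}R_X^k$ for
$1 \le k < d$, we have
\begin{equation}\label{eq:g}
\sum\nolimits_i g(\mu_i)\, y_iy_i^T = 0
\qquad \text{for all } g \in \mathbb R[t] \text{ with } g(0) = 0,\ \deg g < d.
\end{equation}
We apply Lemma~\ref{l:rings}(ii) to the diagonal entries of \eqref{eq:g}. The
choice $g = t^2$ shows that \emph{at least five of the $y_i$ are nonzero}.

If $m_0 \ge 2$, take $g = t(t - \mu)$, where $\mu$ is a nonzero eigenvalue of
least absolute value. At most four indices have $\mu_i \ne \mu$. For them
$g(\mu_i) > 0$, and so $y_i = 0$. This leaves at most two nonzero $y_i$, a
contradiction. Hence $m_0 = 1$ and $0 < \mu_1 < \dots < \mu_6$. If $d \ge 5$,
the choice $g = t(t-\mu_1)(t-\mu_2)$ gives the same contradiction. Hence
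$d = 3$.

Now take $g = t(t-\mu_1)$. If $a \in \bQ^8$ is real and $a^Ty_2 = 0$, then
$\sum_{i=3}^6 g(\mu_i)(a^Ty_i)^2 = 0$, so $a^Ty_i = 0$ for $i = 3, \dots, 6$.
It follows that $y_2 \ne 0$ and that $y_3, \dots, y_6$ are proportional to
$y_2$. Thus $y_i = h_iw$ for $i \ge 2$, with $w$ and the $h_i$ real and
homogeneous. From \eqref{eq:g} and $\|Y_2\|^2 = q^3$ we get
\[
\sum\nolimits_{i=2}^6 g(\mu_i)h_i^2 = 0, \qquad w^Tw = 0
\qquad \text{in } \bQ.
\]
The first equation forces $\deg h_2 \ge 2$, because $q$ is not a sum of five
squares of linear forms. The second forces $\deg w \ge 1$. These degrees add up
to $3$. Therefore $Y = Y_2$ has the form
\begin{equation}\label{eq:Y}
Y(X) = h(X)\,VX + q(X)\,WX,
\end{equation}
where $h$ is a quadratic form not divisible by $q$, and $V, W$ are real
matrices with $V^TV$ a positive multiple of the identity.

To exclude this we use Raki\'c's duality principle \cite{R}, whose proof we
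recall. Differentiate $\ip{R_XY}{Y} = \mu_2$ along $S^7$ in a direction
$U \perp X$. The terms containing the derivative of $Y$ vanish, as $Y$ is a
unit eigenvector. Since $\ip{R_XY}{Y} = \ip{R_YX}{X}$, what remains is
$\ip{R_YX}{U} = 0$. So $R_YX = \mu_2X$. The eigenvalue $\mu_2$ is simple, and
homogeneity gives $Y(Y(X)) = \pm q^4X$. On the other hand, \eqref{eq:Y} and
$q(Y) = q^3$ give
\[
Y(Y(X)) \equiv h(X)^3\, h(VX)\, V^2X \pmod q .
\]
As $V$ is a nonzero multiple of an orthogonal matrix, no factor on the right is
divisible by $q$. This contradiction proves that $d = 1$.

\medskip
\emph{Smoothness.} Work on the open dense subset of $M^8$ where the number of
distinct Jacobi eigenvalues is locally constant. There the eigenvalues and the
projections onto the eigenspaces are smooth. Fix an eigenvalue other than
$\la_0$, with projection $P(X)$, and at a given point let
$J_1X, \dots, J_mX$, $m \le 3$, be the basis found above. Suppose that a linear
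operator $J$ satisfies
\begin{equation}\label{eq:smooth}
P(X)JX = JX \quad \text{for all unit } X.
\end{equation}
Then $q\,\|JX\|^2 = \sum_{i=1}^m \ip{JX}{J_iX}^2$. By Lemma~\ref{l:rings}(ii),
each $\ip{JX}{J_iX}$ is a constant multiple of $q$, so $J$ is a linear
combination of the $J_i$. Thus the smooth linear system \eqref{eq:smooth} has
solution spaces of constant dimension $m$, and they form a smooth vector
bundle. A local frame of it, orthonormal for $\frac18\Tr(J^TJ')$, differs from
$J_1, \dots, J_m$ at each point by an orthogonal substitution. Such a
substitution does not change \eqref{eq:cliff}. \qed

\section{Proof of Lemmas~\ref{l:rings}, \ref{l:frames} and \ref{l:three}}
\label{s:lemmas}

The statements are known. The two parts of Lemma~\ref{l:rings} go back to
Nagata \cite{Nag} and Pfister \cite[Theorem 3.1.4]{Pf}. Lemma~\ref{l:frames} is
contained in \cite[Lemma 2]{N8}. Lemma~\ref{l:three} is a case of
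\cite[Proposition 1]{Ndga}, and the idea of factoring $R_X$ into linear terms
is taken from \cite{Nma}.

\subsection{Proof of Lemma~\ref{l:rings}}

(i) Nagata's criterion \cite{Nag} says that a Noetherian domain has unique
factorization if it does so after a prime element is inverted. Let $c = 0$ or
$1$. In the domain $\mathbb C[X]/(q-c)$, the element $z = x_1 + \ii x_2$ is
prime, because $x_3^2 + \dots + x_8^2 - c$ is irreducible. Inverting $z$
eliminates $x_1 - \ii x_2$ and gives the unique factorization domain
$\mathbb C[z^{\pm1}, x_3, \dots, x_8]$. The units of this ring are the nonzero
constant multiples of powers of $z$. Of these, only the constants are units of
the original ring.

(ii) Put $a = f_1 + \ii f_2$ and $b = f_3 + \ii f_4$, so that
$a\bar a = -b\bar b$. If one of $a, b$ is nonzero, then both are. Dividing by
their greatest common divisor preserves the equation and makes them coprime.
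Then $a \mid \bar b$ and $b \mid \bar a$, so $a = c\bar b$ with
$c \in \mathbb C$. This gives $|c|^2 = -1$, which is absurd. \qed

\subsection{Proof of Lemma~\ref{l:frames}}

Let $\Pi$ be a matrix over $\bS$ whose values on $S^7$ are Hermitian
projections of rank one. We claim that \emph{$\Pi = w\bar w^T$ for a vector $w$
over $\bS$, unique up to a constant of modulus one}. Indeed, the columns of
$\Pi$ are proportional, so $\Pi = wv^T$ with $w$ primitive. As
$v^Tw = \Tr \Pi = 1$, the vector $v$ is primitive too. Hermitian symmetry makes
$\bar v$ proportional to $w$, hence a constant multiple of it, and after
rescaling $\Pi = w\bar w^T$. Any such $w$ satisfies $\bar w^Tw = 1$ and so is
primitive, which gives the uniqueness. In particular, $w$ can be taken real if
$\Pi$ is real.

The projection $P(X)$ onto the given eigenspace is a polynomial in $R_X$, so it
is an even polynomial function on $S^7$. For multiplicity $1$, the claim
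applied to $P$ gives a polynomial unit eigenvector. For multiplicity $2$, apply
it first to the induced projection $\Lambda^2P$ of $\Lambda^2\Ro$. We get a
polynomial unit bivector of the eigenspace, that is, a real skew-symmetric
operator $\Omega$ with $\Omega^2 = -P$, unique up to sign. Then apply it to
$\frac12(P + \ii\Omega)$, and write $\sqrt2\,w = e_1 + \ii e_2$ with $e_1, e_2$
real. Taking real parts gives $P = e_1e_1^T + e_2e_2^T$, so $e_1, e_2$ is a
polynomial orthonormal basis.

In both cases the constant real combinations of the basis fields form a space
which, by uniqueness, depends only on $P$. It is therefore preserved by the
substitution $X \mapsto -X$, and is the sum of its even and odd parts. A
nonzero even element, once normalized, would be a map $e: S^7 \to S^7$ with
$e(X) \perp X$. Such a map is homotopic to the identity, whereas an even map
has even degree. So all the fields are odd. \qed

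\subsection{Proof of Lemma~\ref{l:three}}

Fix a unit vector $X_0$, put $E = \im R_{X_0}$, and write $X = tX_0 + U$ with
$U \perp X_0$. The derivative of a curve of projections interchanges the image
and the kernel. Hence, relative to $E \oplus E^\perp$,
\[
R_X = \begin{pmatrix} t^2\,\id + C & (tG+H)^T \\ tG+H & D \end{pmatrix},
\]
where $G$ is linear in $U$ and $C, H, D$ are quadratic in $U$. Comparing powers
of $t$ in the diagonal blocks of $R_X^2 = (t^2 + \|U\|^2)R_X$, we obtain
\begin{equation}\label{eq:blocks}
C = \|U\|^2\id - G^TG, \quad D = GG^T, \quad GH^T + HG^T = 0, \quad
HH^T = GCG^T.
\end{equation}

The operator $G$ is injective for generic $U$. Indeed, if $G\xi = 0$ for a unit
vector $\xi \in E$, then
$\ip{R_\xi U}{U} = \ip{R_U\xi}{\xi} = \ip{C\xi}{\xi} = \|U\|^2$, so
$U \in \im R_\xi$. As $\xi$ runs over a $2$-sphere, these $3$-spaces fill a set
of dimension at most $5$, while $\dim X_0^\perp = 7$.

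So $B = -H^TG(G^TG)^{-1}$ is a $3 \times 3$ matrix of rational functions of
$U$. The third equation of \eqref{eq:blocks} gives $H = GB$ and then
$B^T = -B$. The fourth gives $C = BB^T$. Therefore
$2B_{ij}^2 = C_{ii} + C_{jj} - C_{kk}$ whenever $\{i,j,k\} = \{1,2,3\}$. A
rational function whose square is a quadratic form is a linear form, so $B$ is
linear in $U$. Thus
\[
R_X = N_XN_X^T, \qquad \text{where }
N_X = \begin{pmatrix} t\,\id - B \\ G \end{pmatrix} \text{ is linear in } X.
\]
For unit $X$ this product is a projection of rank $3$, so the three columns of
$N_X$ are an orthonormal basis of its image. \qed

\section{Proof of Proposition~\ref{p2}}\label{s:p2}

We identify $1$-forms with vectors and bivectors with skew-symmetric operators.
The scalar product on the latter is $\ip{F}{F'} = \frac12\Tr(F^TF')$, so that
$\ip{F}{X \wedge Y} = \ip{FX}{Y}$. A curvature tensor is regarded as the
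symmetric operator $X \wedge Y \mapsto R(X,Y)$. Then
\begin{equation}\label{eq:op}
R^1F = F, \qquad R^JF = \tfrac13\bigl(2\ip{J}{F}J - JFJ\bigr).
\end{equation}
The letters $a, b, c, d$ denote distinct indices from $\{0, \dots, 7\}$. The
alternative in the next Lemma is that of \cite[Lemma 5]{N8}. Triality lets us
treat both of its cases with one kind of frame.

\begin{lemma}\label{l:triality}
Near each point there are smooth orthogonal complex structures
$E_{ab} = -E_{ba}$ and $1$-forms $\theta_{ab} = -\theta_{ba}$ such that the
$E_{ab}$, $a < b$, form an orthogonal basis of the skew-symmetric operators,
\begin{gather}
E_{ab}E_{ac} = E_{bc}, \qquad E_{ab}E_{cd} = E_{cd}E_{ab}, \label{eq:mult}\\
\n E_{ab} = \sum\nolimits_{c \ne a,b}
(\theta_{ac} \otimes E_{cb} + \theta_{bc} \otimes E_{ac}), \label{eq:conn}
\end{gather}
and, up to the signs of the $J_i$, one of the following holds:

\emph{(a)} $J_i = E_{0i}$ for $i = 1, \dots, \nu$;

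\emph{(b)} $\nu = 3$ and $(J_1, J_2, J_3) = (E_{23}, E_{31}, E_{12})$.
\end{lemma}

\begin{proof}
Fix seven anticommuting orthogonal complex structures $L_1, \dots, L_7$ on
$\Ro$ (see \cite[\S I.8]{LM}) and an orthonormal basis $\ve_0, \dots, \ve_7$.
Define a linear map $\tau: \so(8) \to \so(8)$ by
$2\tau(\ve_0 \wedge \ve_i) = L_i$ and $2\tau(\ve_i \wedge \ve_j) = L_iL_j$ for
$i \ne j$. The operators $2\tau(\ve_a \wedge \ve_b)$ satisfy \eqref{eq:mult}.
So $\tau$ preserves brackets, and is an automorphism, and hence an isometry, of
the simple Lie algebra $\so(8)$. Moreover,
$\tau \circ \mathrm{Ad}(e^A) = \mathrm{Ad}(e^{\tau A}) \circ \tau$, which has
two consequences. First, the operators
\[
E_{ab} = 2\tau(s_a \wedge s_b)
\]
satisfy \eqref{eq:mult} for every orthonormal basis $s_0, \dots, s_7$ (changing
the sign of one $s_a$ does not affect these relations). Second, $2\tau$ maps
the unit decomposable bivectors onto the $\mathrm{SO}(8)$-conjugates of $L_1$,
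that is, onto the orthogonal complex structures inducing the same orientation
as $L_1$.

For $i \ne j$, all the operators $\cos\phi\, J_i + \sin\phi\, J_j$ are
orthogonal complex structures, so they induce one orientation. Trivialize the
tangent bundle by a local orthonormal frame in which this is the orientation of
$L_1$. Then $J_i = 2\tau(\beta_i)$, where the $\beta_i$ are orthonormal
decomposable bivectors whose pairwise sums are decomposable. Hence the
$2$-planes of the $\beta_i$ meet pairwise in lines. Such planes either share a
line or lie in one $3$-space. If they share a line, then
$\beta_i = s_0 \wedge s_i$ for a suitable orthonormal basis, which is (a).
Otherwise $\nu = 3$ and the $\beta_i$ form an orthonormal basis of the
bivectors of a $3$-space, which is (b). The two conditions are closed and
mutually exclusive, so locally only one occurs. The $s_a$ can then be chosen
smoothly, since the planes and their lines of intersection vary smoothly.

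Finally, write the connection in our trivialization as
$\n_U = \partial_U + \tau(A_U)$, with $A_U \in \so(8)$. As $\tau$ preserves
brackets, \eqref{eq:conn} holds with
$\theta_{ab}(U) = \ip{\partial_Us_a + A_Us_a}{s_b}$.
\end{proof}

By \eqref{eq:mult}, two of the $E_{ab}$ anticommute if they share exactly one
index, and commute otherwise. Also $\|E_{ab}\|^2 = 4$. So by \eqref{eq:op}, the
operator $R^{J_i}$ multiplies $E_{ab}$ by $3$, $-\frac13$ or $\frac13$,
according as $E_{ab}$ and $J_i$ share two, one or no indices. Thus the
curvature operator is diagonal:
\[
RE_{ab} = \ka_{ab}E_{ab}, \qquad \ka_{ab} = \ka_{ba}.
\]
Differentiating this and using \eqref{eq:conn}, we find
\begin{equation}\label{eq:nablaR}
(\n R)E_{ab} = \n\ka_{ab} \otimes E_{ab} + \sum_{c \ne a,b}
\bigl((\ka_{ab} - \ka_{bc})\,\theta_{ac} \otimes E_{cb}
+ (\ka_{ab} - \ka_{ac})\,\theta_{bc} \otimes E_{ac}\bigr).
\end{equation}
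Introduce the vector fields
\begin{equation}\label{eq:u}
v_{bc} = E_{bc}\theta_{bc} = v_{cb}, \qquad
u_{abc} = (\ka_{ab} - \ka_{ac})\,v_{bc} = -u_{acb}.
\end{equation}
By \eqref{eq:nablaR}, it suffices to prove that all the $\n\ka_{ab}$ and all
the $u_{abc}$ are zero.

\begin{lemma}\label{l:skew}
The functions $\ka_{ab}$ are locally constant, and $u_{abc}$ is skew-symmetric
in all three indices.
\end{lemma}

\begin{proof}
Fix $a, b, c$ and put $I = E_{ab}$, $J = E_{ac}$, $K = IJ = E_{bc}$. Write
\eqref{eq:nablaR} as
\[
T_U := (\n_UR)I = \sum\nolimits_E \ip{\alpha_E}{U}\,E,
\]
where $E$ runs over $I$ and the twelve operators $E_{ae}, E_{be}$ with
$e \ne a,b$. These twelve anticommute with $I$. The second Bianchi identity
reads
\[
\ip{T_UX}{Y} + \ip{T_XY}{U} + \ip{T_YU}{X} = 0.
\]
For a skew-symmetric $F$, put $Y = FX$ and let $X$ run over an orthonormal
basis $X_k$. After summation the last two terms are equal, and we get
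$\ip{T_U}{F} + \sum_k \ip{T_{X_k}FX_k}{U} = 0$. For $F = J$ and $F = K$ this
says
\[
4\alpha_J + \sum\nolimits_E EJ\alpha_E = 0, \qquad
4\alpha_K + \sum\nolimits_E EIJ\alpha_E = 0.
\]
Apply $I$ to the first equation and add the second. In the sums, all the terms
with $E \ne I$ cancel, leaving $4I\alpha_J + 4\alpha_K - 2J\alpha_I = 0$, that
is, $\alpha_I = 2K\alpha_J - 2J\alpha_K$. By \eqref{eq:nablaR},
\[
\alpha_I = \n\ka_{ab}, \qquad \alpha_J = (\ka_{ab} - \ka_{ac})\theta_{bc},
\qquad \alpha_K = -(\ka_{ab} - \ka_{bc})\theta_{ac},
\]
and so
\begin{equation}\label{eq:key}
\n\ka_{ab} = 2\,(u_{abc} + u_{bac}).
\end{equation}

Since $u_{abc} = -u_{acb}$, the cyclic sum of \eqref{eq:key} is
$\n\ka_{ab} + \n\ka_{bc} + \n\ka_{ca} = 0$. Adding these relations for $abc$
and $abd$ and subtracting those for $acd$ and $bcd$ gives
$\n\ka_{ab} = \n\ka_{cd}$. Any two pairs of indices are disjoint from some
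third pair. So all the $\n\ka_{ab}$ are equal, and therefore zero. Now
\eqref{eq:key} gives $u_{abc} = -u_{bac}$.
\end{proof}

It remains to compare this skew-symmetry with the values of the $\ka_{ab}$. Put
$\ka_\pm = \la_0 \pm \frac13\sum_i \mu_i$.

\subsection{Case (a)}

Let $i, j, k, l \in \{1, \dots, 7\}$ be distinct, and set $\mu_i = 0$ for
$i > \nu$. We have $\ka_{ij} = \ka_+ - \frac23(\mu_i + \mu_j)$ and
$\ka_{0i} = \ka_- + \frac{10}3\mu_i$. Hence
\[
u_{ijk} = -\tfrac23(\mu_j - \mu_k)\,v_{jk}, \qquad u_{0jk} = -5\,u_{ijk}.
\]
So $u_{ijk}$ is unchanged when its first index is replaced by an unused nonzero
index. By skew-symmetry the same holds for its second index. Therefore
\[
u_{ijk} = u_{ljk} = u_{lik} = u_{jik} = -u_{ijk},
\]
and all the $u_{abc}$ vanish.

\subsection{Case (b)}

Let $\{i,j,k\} = \{1,2,3\}$, and let $p, r$ be two of the other five indices.
We have $\ka_{pr} = \ka_+$, $\ka_{pi} = \ka_- + \frac23\mu_i$ and
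$\ka_{jk} = \ka_- + \frac{10}3\mu_i$. Hence
\[
u_{apr} = 0 \quad \text{for all } a \ne p, r, \qquad u_{kij} = -5\,u_{pij},
\]
and only $u_{pij}$ has to be considered. Suppose that it is nonzero at some
point. Then so are $u_{jpi}$ and $u_{ipj}$, and hence $v_{pi}$ and $v_{pj}$, by
\eqref{eq:u}. The equations $u_{rpi} = u_{rpj} = 0$ now give
$\ka_{ri} = \ka_{rp} = \ka_{rj}$. So $\mu_i = \mu_j$ and $u_{pij} = 0$, a
contradiction.

\medskip
In both cases $\n R = 0$, which proves Proposition~\ref{p2}. \qed

\begin{remark}
In dimension four, the same contraction for the self-dual $2$-forms gives
\eqref{eq:key} without the factor $2$. There are then only three indices, and
the cyclic relation says merely that the scalar curvature is constant. So the
argument stops there, as it must: the Theorem is false in that dimension
\cite[Corollary 2.7]{GSV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chi}
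Q.-S. Chi, A curvature characterization of certain locally rank-one symmetric
spaces, J. Differential Geom. \textbf{28} (1988), 187--202.

\bibitem{D}
A. Derdzi\'nski, Self-dual K\"ahler manifolds and Einstein manifolds of
dimension four, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{G}
P. Gilkey, Manifolds whose curvature operator has constant eigenvalues at the
basepoint, J. Geom. Anal. \textbf{4} (1994), 155--158.

\bibitem{GSV}
P. Gilkey, A. Swann, L. Vanhecke, Isoparametric geodesic spheres and a
conjecture of Osserman concerning the Jacobi operator, Quart. J. Math. Oxford
(2) \textbf{46} (1995), 299--320.

\bibitem{H}
S. Helgason, Differential geometry, Lie groups, and symmetric spaces, Academic
Press, 1978.

\bibitem{LM}
H. B. Lawson, M.-L. Michelsohn, Spin geometry, Princeton Univ. Press, 1989.

\bibitem{Nag}
M. Nagata, A remark on the unique factorization theorem, J. Math. Soc. Japan
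\textbf{9} (1957), 143--145.

\bibitem{Nhjm}
Y. Nikolayevsky, Osserman manifolds and Clifford structures, Houston J. Math.
\textbf{29} (2003), 59--75.

\bibitem{Ndga}
Y. Nikolayevsky, Two theorems on Osserman manifolds, Differential Geom. Appl.
\textbf{18} (2003), 239--253.

\bibitem{N8}
Y. Nikolayevsky, Osserman manifolds of dimension $8$, Manuscripta Math.
\textbf{115} (2004), 31--53; arXiv:math/0310387.

\bibitem{Nma}
Y. Nikolayevsky, Osserman Conjecture in dimension $n \ne 8, 16$, Math. Ann.
\textbf{331} (2005), 505--522; arXiv:math/0204258.

\bibitem{Nconf}
Y. Nikolayevsky, Conformally Osserman manifolds, Pacific J. Math. \textbf{245}
(2010), 315--358; arXiv:0810.5621.

\bibitem{O}
R. Osserman, Curvature in the eighties, Amer. Math. Monthly \textbf{97} (1990),
731--756.

\bibitem{Pf}
A. Pfister, Quadratic forms with applications to algebraic geometry and
topology, London Math. Soc. Lecture Note Ser. \textbf{217}, Cambridge Univ.
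Press, 1995.

\bibitem{R}
Z. Raki\'c, On duality principle in Osserman manifolds, Linear Algebra Appl.
\textbf{296} (1999), 183--189.

\end{thebibliography}
\end{document}
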